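# Markov Processes with a Common Bridge

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Consider two time-homogeneous Markov processes $X$ and $Y$ with strictly positive transition densities. We show that if a single bridge of $X$, of duration $t_0$, agrees with the corresponding bridge of $Y$ at the times $t_0/2,t_0/3,t_0/4,\dots$, then $Y$ is a Doob transform of $X$. No duality, continuity or path regularity is assumed. No finite set of times has this property, while every infinite set has it if $X$ is symmetric or has finite trace. When the densities are continuous, three times suffice if $X$ has backward uniqueness, and two suffice if both processes are symmetric. Both numbers are optimal. We also characterize processes with identical bridges when there are no transition densities. These results strengthen theorems of Benjamini–Lee and of Fitzsimmons.

*Key words and phrases.* Bridge law, Doob transform, eigenfunction, transition density, skeleton.

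*AMS Subject classification.* Primary: 60J25; secondary: 60J35.

## 1. Introduction

Let $X$ and $Y$ be time-homogeneous Markov processes in a state space $E$, with transition semigroups $(P_t)$ and $(Q_t)$. Write $P^{x,y}_t$ and $Q^{x,y}_t$ for the laws of their bridges from $x$ to $y$ of duration $t$. If

$$Q_t(x,dy)=e^{-\lambda t}\,\frac{\psi(y)}{\psi(x)}\,P_t(x,dy)\tag{1.1}$$

for a constant $\lambda$ and a function $\psi>0$, then $X$ and $Y$ have the same bridges. Benjamini and Lee [BL97] obtained a converse for one-dimensional Brownian motion, and Fitzsimmons [F98] extended it as follows.

**(1.2) Theorem.** *Let $X$ and $Y$ be Borel right processes with cadlag paths and infinite lifetime. Assume that each has a dual process of the same kind, and strictly positive transition densities with respect to the duality measure. Suppose that either*

*(i) for some $t_0>0$, $P^{x,x}_{t_0}=Q^{x,x}_{t_0}$ for every $x\in E$; or*

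*(ii) the densities are continuous in each spatial variable, and $P^{x_0,y_0}_{t_0}=Q^{x_0,y_0}_{t_0}$ for one triple $(x_0,t_0,y_0)$.*

*Then (1.1) holds for all $x$ and $t$, $P_t\psi=e^{\lambda t}\psi$, and all bridges of $X$ and $Y$ coincide.*

Equality of bridges has also been described in terms of the coefficients of the generator, for diffusions [C91], for compound Poisson processes [CDR14], and for walks on graphs [CL15]. See also [B02] and the survey [LRZ14]. These works compare bridges over a whole time interval.

We improve Theorem (1.2) in three directions.

First, we discard duality, the strong Markov property, path regularity and infinite lifetime. Continuity is not needed either, if a null set of starting points is excepted.

Second, we compare one bridge of $X$ with one bridge of $Y$ only at the times in a set $S$, and we find how few times are needed.

Third, when all bridges agree we dispense with transition densities.

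For the first two purposes, $(E,\mathcal E)$ is an arbitrary measurable space and the following is our only standing assumption.

**(1.3) Hypothesis.** (Transition densities) There are a $\sigma$-finite measure $m^X$ and a jointly measurable function $(t,x,y)\mapsto p_t(x,y)\in\,]0,\infty[$ such that $P_t(x,dy)=p_t(x,y)\,m^X(dy)$, $P_t1\le1$, and

$$p_{s+t}(x,y)=\int_E p_s(x,z)p_t(z,y)\,m^X(dz)\qquad\text{for all } s,t>0,\ x,y\in E.$$

The same is true of $Y$, with measure $m^Y$ and density $q_t(x,y)$.

As in [FPY93], the law of $(X_{s_1},\dots,X_{s_n})$ under $P^{x,y}_t$, for $0<s_1<\dots<s_n<t$, has density

$$p_{s_1}(x,z_1)\,p_{s_2-s_1}(z_1,z_2)\cdots p_{t-s_n}(z_n,y)\big/p_t(x,y).\tag{1.4}$$

Let $S\subset\,]0,t_0[$. We say that $X$ and $Y$ *share a bridge on* $S$ if, for some $x_0,y_0\in E$, the laws $P^{x_0,y_0}_{t_0}$ and $Q^{x_0,y_0}_{t_0}$ have the same one- and two-dimensional distributions at times in $S$.

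The next hypothesis is in force only where we say so.

**(1.5) Hypothesis.** (Continuity) $E$ is a metric space with Borel $\sigma$-algebra $\mathcal E$, and $m^X$ charges every non-empty open set. The functions $p_t(x,y)$ and $q_t(x,y)$ are continuous in $x$.

We call $Y$ a *Doob transform* of $X$ if there are $\lambda\in\mathbf R$, measurable functions $\psi,\hat\psi:E\to\,]0,\infty[$, and $m^X$-null sets $N,\hat N$ such that $m^Y=\psi\hat\psi\cdot m^X$ and

$$q_t(x,y)=e^{-\lambda t}\,\frac{p_t(x,y)}{\psi(x)\hat\psi(y)}\qquad\text{for all } t>0,\ x\notin N,\ y\notin\hat N.\tag{1.6}$$

In this case (1.1) holds for $x\notin N$, and (1.4) shows that $P^{x,y}_t=Q^{x,y}_t$ for $x\notin N$, $y\notin\hat N$, $t>0$. If $Y$ has infinite lifetime, then $P_t\psi=e^{\lambda t}\psi$ off $N$.

We use three properties that $X$ may have.

- $X$ is *symmetric* if $p_t(x,y)=p_t(y,x)$ for all $t,x,y$.
- $X$ has *finite trace* if $\int p_t(x,x)\,m^X(dx)<\infty$ for all large $t$. Finite chains and the Ornstein–Uhlenbeck process are examples.
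- $X$ has *backward uniqueness* if $P_t1=1$ and, for each $t$, the map $\mu\mapsto\mu P_t$ is one-to-one on finite measures. Finite chains and Lévy processes without killing are examples.

A *parallelogram with sides* $u,v>0$ is a set $\{s,\,s+u,\,s+v,\,s+u+v\}$. We allow $u=v$. Let $\overline S$ be the closure of $S$ in $]0,t_0[$. Put $S^*:=\overline S\cup\{0\}$ if (1.5) holds, and $S^*:=\overline S$ otherwise.

**(1.7) Theorem.** *Assume (1.3), and suppose that $X$ and $Y$ share a bridge on $S$. Then $Y$ is a Doob transform of $X$ in each of the following cases:*

*(a) $S^*$ contains parallelograms with an arbitrarily short side;*

*(b) $S$ is infinite, and $X$ is symmetric or has finite trace.*

Condition (a) places no restriction on the processes. It holds for $S=\{t_0/n:n\ge2\}$, since $t_0/(6k)$, $t_0/(3k)$, $t_0/(2k)$ are equally spaced. It also holds whenever $\overline S$ has positive Lebesgue measure.

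**(1.8) Theorem.** *Assume (1.3), and suppose that $X$ and $Y$ share a bridge on $S$. Then $Y$ is a Doob transform of $X$ in each of the following cases:*

*(a) $X$ has backward uniqueness, and $S^*$ contains a parallelogram with $u/v$ irrational;*

*(b) $X$ has backward uniqueness and finite trace, and $S$ lies in no progression $a+\delta\mathbf Z$;*

*(c) $X$ and $Y$ are both symmetric, and either $S$ has at least three points or $S^*$ contains a parallelogram.*

Call $S\subset\,]0,t_0[$ *determining* for a class of pairs $(X,Y)$ if, within the class, sharing a bridge on $S$ forces $Y$ to be a Doob transform of $X$. The two theorems and Examples (1.12)–(1.14) below give the following sharp statements.

**(1.9) Corollary.** *Consider pairs satisfying (1.3) and (1.5).*

*(a) For the class of all pairs, $\{t_0/n:n\ge2\}$ is determining, and no finite set is.*

*(b) For pairs in which $X$ has finite trace, $S$ is determining if and only if it is infinite.*

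*(c) For pairs in which $X$ has backward uniqueness, $\{u,v,u+v\}$ is determining when $u/v$ is irrational, and no set of two times is. If $X$ is also required to have finite trace, then $S$ is determining if and only if it lies in no progression $a+\delta\mathbf Z$.*

*(d) For symmetric pairs, $\{u,2u\}$ is determining, and no single time is.*

Exceptional sets cannot be avoided in general [F98; (1.19)], but they are often empty.

**(1.10) Proposition.** *If $Y$ is a Doob transform of $X$, then $\psi,\hat\psi,N,\hat N$ can be chosen with the following properties.*

*(a) Under (1.5), $N=\emptyset$. If the densities are also continuous in $y$, then $\hat N=\emptyset$.*

*(b) Suppose that the bridges from $x$ to $y$ of duration $t$ agree on a set $S\subset\,]0,t[$. Then $x\notin N$ if $\inf S=0$, and $y\notin\hat N$ if $\sup S=t$.*

**(1.11) Remarks.**

(i) Both cases of Theorem (1.2) follow from (1.7)(a) and (1.10), with $S=\,]0,t_0[$.

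(ii) Let $X$ be one-dimensional Brownian motion and let $dY_t=dB_t+\mu(Y_t)\,dt$ with $\mu$ bounded and $C^2$, as in [BL97]. Both processes have positive, continuous, symmetric densities with respect to their speed measures [IM65; §4.11]. So (1.1) holds for all $x$ as soon as one bridge of $Y$ has the Brownian joint law at two times $u$ and $2u$.

(iii) One question is left open. We do not know whether *every* infinite set is determining for the class of *all* pairs satisfying (1.3).

**(1.12) Example.** (Finitely many times) Let $S$ be finite, and let $\delta$ be the smallest gap in $S\cup\{0,t_0\}$. Let $f_t$ be the density of $t/\delta+\tau_t$, where $\tau$ is a stable subordinator of index $1/2$. For $x,y\in[0,1[$ put

$$\pi_t(x,y):=\sum_{k\ge0}f_t(y-x+k),\qquad \pi^0_t(x,y):=f_t(y-x).$$

These are the transition densities of $t/\delta+\tau_t$ taken modulo 1, and of the same process killed on leaving $[0,1[$. Both are bounded and continuous, and $0\le\pi^0_t<\pi_t$. Moreover $\pi^0_t=0$ if and only if $t\ge\delta$.

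Give $E:=[0,1[\,\times\{-1,1\}$ the uniform probability measure, and define

$$p_t((x,i),(y,j)):=\pi_t(x,y)+ij\,\pi^0_t(x,y),\qquad q_t((x,i),(y,j)):=\pi_t(x,y)+ij\,e^{-t}\pi^0_t(x,y).$$

The Chapman–Kolmogorov identities hold because the cross terms cancel on summing over the intermediate sign. Thus (1.3) and (1.5) hold, and $X$ has finite trace.

Since $p_t=q_t$ for $t\ge\delta$, all bridges of duration $t_0$ agree on $S$. If (1.6) held, then taking $t=\delta$ would show that $\psi$ and $\hat\psi$ are a.e. constant and $\lambda=0$. This would give $p_t=q_t$ a.e. for $t<\delta$, which is false.

**(1.13) Example.** (Times in a progression) This is a diffusion version of the common-skeleton phenomenon of Speakman [S67]. Suppose $S\subset a+\delta\mathbf Z$, as is the case for any two-point set. Let $X$ solve $dX_t=dB_t-X_t\,dt$ in the plane. This process is symmetric, has finite trace, and has backward uniqueness, as one sees by taking Fourier transforms. Let $R_t$ be rotation through the angle $2\pi t/\delta$, and put $Y_t:=R_tX_t$. With respect to Lebesgue measure, $q_t(x,y)=p_t(R_tx,y)$.

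The bridge of $X$ from 0 to 0 is rotation invariant, and $R_s=R_a$ for all $s\in S$. So $X$ and $Y$ share this bridge on $S$. However,

$$q_t(x,y)/p_t(x,y)=\exp\big(c_t\langle R_tx-x,\,y\rangle\big)$$

with $c_t>0$. For $t\notin\delta\mathbf Z$ this is not a function of $x$ times a function of $y$, so (1.6) fails.

**(1.14) Example.** (One time) Let $X$ be one-dimensional Brownian motion and let $dY_t=\sigma\,dB_t-Y_t\,dt$. Both are symmetric. At a given time $s$, their bridges from 0 to 0 have centered Gaussian laws, and these coincide for a suitable $\sigma$. The coefficient of $xy$ in $\log(q_t/p_t)$ is $(\sigma^2\sinh t)^{-1}-t^{-1}$. This is not identically zero, so (1.6) fails.

We now abandon (1.3). Let $E$ be a standard Borel space, and let $(P_t)$ and $(Q_t)$ be sub-Markov semigroups of kernels, jointly measurable in $(t,x)$. We say that $X$ and $Y$ have *identical bridges* if, for all $x\in E$ and $s,t>0$, the measures $P_t(x,\cdot)$ and $Q_t(x,\cdot)$ are equivalent and there is a Markov kernel $K$ such that

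$$P_s(x,dy)P_t(y,dz)=P_{s+t}(x,dz)K(z,dy),\qquad Q_s(x,dy)Q_t(y,dz)=Q_{s+t}(x,dz)K(z,dy).$$

Equivalence is part of the definition because the condition on $K$ is vacuous for singular laws. Compare Föllmer's example [F90], discussed in [F98]. In place of a reference measure we impose a weak coupling condition on $X$ alone.

**(1.15) Hypothesis.** (Confluence) For all $x,y\in E$ and $s\ge0$ there is a $t>0$ such that $P_{s+t}(x,\cdot)$ and $P_t(y,\cdot)$ are not mutually singular.

This is implied by (1.3). It also holds for the Poisson process on $\mathbf Z$, for Lévy processes whose law at some time has an absolutely continuous part, and for processes whose laws converge in total variation to the same probability measure from every starting point.

**(1.16) Theorem.** *Assume (1.15). Then $X$ and $Y$ have identical bridges if and only if there are $\lambda\in\mathbf R$ and a measurable $\psi:E\to\,]0,\infty[$ such that (1.1) holds for all $x\in E$ and $t>0$.*

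Irreducibility cannot replace confluence, even for recurrent processes.

**(1.17) Example.** Let $E$ be the disjoint union of $I_1=[0,1[$ and $I_2=[0,\sqrt2[$. Both processes move to the right at unit speed. On reaching the end of an interval they restart at the left end of $I_1$ or $I_2$. The probabilities are $(\frac12,\frac12)$ for $X$ and $(\frac13,\frac23)$ for $Y$. Each process visits every state infinitely often.

The likelihood ratio of a path is $(2/3)^{n_1}(4/3)^{n_2}$, where $n_i$ counts the restarts in $I_i$. Since $\sqrt2$ is irrational, $n_1$ and $n_2$ are determined by the duration and the endpoints of the path. So the bridges are identical. But (1.1), applied to one circuit of each interval, would give both $e^{-\lambda}=2/3$ and $e^{-\lambda\sqrt2}=4/3$.

Section 2 collects the facts we need about bridges and proves (1.10). Theorems (1.7), (1.8) and (1.16) are proved in sections 3, 4 and 5.

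## 2. Bridges

Hypothesis (1.3) is in force in sections 2–4. If $X$ and $Y$ share a bridge at even one time, then $m^X\sim m^Y$ by (1.4). The same is true if $Y$ is a Doob transform of $X$. We therefore assume this equivalence.

Write $m:=m^X$, fix a version $\rho:E\to\,]0,\infty[$ of $dm^Y/dm$, and put

$$r_t(x,y):=q_t(x,y)\rho(y)/p_t(x,y).$$

Thus $Q_t(x,dy)=r_t(x,y)P_t(x,dy)$. The Chapman–Kolmogorov identity for $Y$ becomes

$$r_{s+t}(x,y)=\int_E r_s(x,z)\,r_t(z,y)\,\frac{p_s(x,z)p_t(z,y)}{p_{s+t}(x,y)}\,m(dz)\qquad\text{for all }x,y.\tag{2.1}$$

"A.e." refers to $m$ and its powers. Convergence in measure refers to a probability measure equivalent to $m$, and to its powers. For measurable $f,g:E\to\,]0,\infty[$, we write $f\propto g$ if $f/g$ is a.e. constant.

The first lemma uses the classical argument that measurable semigroups are continuous [HP57; §10.2].

**(2.2) Lemma.** *For each $x$, the map $t\mapsto r_t(x,\cdot)$ is continuous in measure on $]0,\infty[$. So is $t\mapsto r_t(\cdot,\cdot)$.*

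*Proof.* Let $|h|<t/4$ and $t/2\le s<t$. Since $P_{t-s}1\le1$, the Chapman–Kolmogorov identity gives

$$\|p_{t+h}(x,\cdot)-p_t(x,\cdot)\|_{L^1(m)}\le\|p_{s+h}(x,\cdot)-p_s(x,\cdot)\|_{L^1(m)}.$$

Average over $s$. The function $(s,y)\mapsto p_s(x,y)$ is integrable on $]0,2t]\times E$, so the average tends to 0 with $h$, by continuity of translation in $L^1$. The same argument applies to $q_t(x,\cdot)\rho$. This proves the first assertion, and the second follows by bounded convergence. ∎

**(2.3) Lemma.** *Suppose that the bridges from $x_0$ to $y_0$ of duration $t_0$ agree on $S$, and put $g_s:=r_s(x_0,\cdot)$. Then*

$$g_s(x)\,r_{t_0-s}(x,y_0)=r_{t_0}(x_0,y_0)\quad\text{a.e.},\qquad s\in S,\tag{2.4}$$

$$r_{s'-s}(x,y)=g_{s'}(y)/g_s(x)\quad\text{a.e.},\qquad s<s'\text{ in }\overline S.\tag{2.5}$$

*Proof.* By (1.4), equality of the laws at time $s$ is (2.4). Equality of the joint laws at $s<s'$ reads

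$$g_s(x)\,r_{s'-s}(x,y)\,r_{t_0-s'}(y,y_0)=r_{t_0}(x_0,y_0)\quad\text{a.e.}$$

Comparing with (2.4) at $s'$ gives (2.5) for $s,s'\in S$. Lemma (2.2) extends it to $\overline S$. ∎

**(2.6) Lemma.** *Assume (1.5). If $r_t(x,\cdot)\propto f$ for a.e. $x$, then $r_t(x,\cdot)\propto f$ for every $x$.*

*Proof.* Given $x$, choose $x_n\to x$ with $r_t(x_n,\cdot)=c_nf$ a.e. For a.e. $y$ we have $c_n\to r_t(x,y)/f(y)$, and this limit therefore does not depend on $y$. ∎

For a measurable $\psi:E\to\,]0,\infty[$, let $D_\psi$ be the set of $t>0$ for which there is a constant $\kappa_t$ with

$$r_t(x,y)=\kappa_t\,\psi(y)/\psi(x)\quad\text{a.e.}$$

By (2.1), $D_\psi$ is closed under addition, and $\kappa_{s+t}=\kappa_s\kappa_t$ for $s,t\in D_\psi$. Let $D$ be the union of all the sets $D_\psi$.

The next lemma reduces our task to finding small elements of $D$. The functions $\psi$ attached to these elements need not be related to one another. The second half of the proof is modeled on Step 4 of [F98; §3].

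**(2.7) Lemma.** *If $D$ contains a sequence $u_n\to0$, then there are $\lambda$ and $\psi$ such that, for each $t>0$,*

$$r_t(x,y)=e^{-\lambda t}\psi(y)/\psi(x)\quad\text{a.e.}\tag{2.8}$$

*Proof.* If $s$ and $t$ are positive multiples of the same $u_n$, then $s$, $t$ and $s+t$ lie in a single set $D_{\psi_n}$. Hence

$$r_s(x,y)\,r_t(y,z)=r_{s+t}(x,z)\quad\text{for a.e. }(x,y,z).\tag{2.9}$$

By Lemma (2.2), this identity extends to all $s,t>0$.

Taking $t=1$ and fixing a suitable $z$, we see that $r_s(x,y)=\alpha_s(x)\beta_s(y)$ a.e. for some positive functions $\alpha_s,\beta_s$. Substitution in (2.9) shows that $\beta_s\alpha_t$ is a.e. constant for all $s,t$. So with $\psi:=\beta_1$ we have $\alpha_t\propto1/\psi$ and $\beta_t\propto\psi$ for all $t$. That is, $D_\psi=\,]0,\infty[$. The multiplicative function $t\mapsto\kappa_t$ is continuous by Lemma (2.2), so it is an exponential. ∎

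**(2.10) Lemma.** *Condition (2.8) holds for all $t>0$, for some $\lambda$ and $\psi$, if and only if $Y$ is a Doob transform of $X$.*

*Proof of* (2.10) *and* (1.10). Clearly (1.6) implies (2.8). Conversely, assume (2.8), and define

$$A:=\{x: r_{1/n}(x,\cdot)\propto\psi\ \text{ for all }n\},\qquad \hat A:=\{y: r_{1/n}(\cdot,y)\propto1/\psi\ \text{ for all }n\}.$$

By Fubini's theorem these sets are measurable and have null complements $N$ and $\hat N$.

Suppose that $r_\epsilon(x,\cdot)=e^{-\lambda\epsilon}\psi/c$ a.e. Then (2.1) and (2.8) give $r_t(x,\cdot)=e^{-\lambda t}\psi/c$ a.e. for each $t>\epsilon$, with the same constant $c$. It follows that $x\in A$ as soon as $r_\epsilon(x,\cdot)\propto\psi$ for arbitrarily small $\epsilon$. It also follows that there is a measurable $\psi_1$, a.e. equal to $\psi$, with

$$r_t(x,\cdot)=e^{-\lambda t}\psi/\psi_1(x)\quad\text{a.e.},\qquad x\in A,\ t>0.$$

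The same reasoning applies in the second variable. It gives a measurable $\psi_2$, a.e. equal to $\psi$, with $r_t(\cdot,y)=e^{-\lambda t}\psi_2(y)/\psi$ a.e. for $y\in\hat A$ and $t>0$. One more application of (2.1) yields

$$r_t(x,y)=e^{-\lambda t}\psi_2(y)/\psi_1(x)\qquad\text{for all }x\in A,\ y\in\hat A,\ t>0.$$

This is (1.6), with $\psi_1$ and $\rho/\psi_2$ in the roles of $\psi$ and $\hat\psi$.

Part (a) of (1.10) follows from Lemma (2.6) and its analogue in the second variable. The factor $\rho(y)$ does not affect that analogue, since it does not depend on $x$.

For part (b), apply Lemma (2.3) to the given bridge. The set $S$ is infinite in either case, and comparison of (2.5) with (2.8) shows that $r_s(x,\cdot)\propto\psi$ for every $s\in S$. Then $r_{t-s}(\cdot,y)\propto1/\psi$ by (2.4). Hence $x\in A$ if $\inf S=0$, and $y\in\hat A$ if $\sup S=t$. ∎

## 3. Proof of (1.7)

In this section and the next, $X$ and $Y$ share a bridge on $S$, and $g_s$ is as in Lemma (2.3). By (2.5), if $g_s\propto g_{s'}\propto\psi$ for some $s<s'$ in $\overline S$, then $s'-s\in D_\psi$. We give three ways of obtaining this proportionality.

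**(3.1) Lemma.** *If $S^*$ contains a parallelogram with sides $u$ and $v$, then $u,v\in D_\psi$ for some $\psi$.*

*Proof.* Let $s$ be the smallest point of the parallelogram. If $s>0$, then (2.5) gives two expressions for $r_u$:

$$g_{s+u}(y)/g_s(x)=g_{s+u+v}(y)/g_{s+v}(x)\quad\text{a.e.}$$

Hence $g_{s+v}\propto g_s$. Interchanging $u$ and $v$ gives $g_{s+u}\propto g_s$. Take $\psi:=g_s$.

If $s=0$, then (1.5) holds. By (2.5) for the pair $(v,u+v)$, we have $r_u(x,\cdot)\propto g_{u+v}$ for a.e. $x$. By Lemma (2.6) this is true for $x=x_0$, which says that $g_u\propto g_{u+v}$. Likewise $g_v\propto g_{u+v}$. Take $\psi:=g_{u+v}$. ∎

**(3.2) Lemma.** *If $X$ has finite trace and $S$ has at least three points, then the functions $g_s$, $s\in S$, are all proportional.*

*Proof.* Fix $s<s'<s''$ in $S$. Put $u:=s'-s$, $v:=s''-s'$, $T:=u+v$, and

$$a:=g_{s'}/g_s,\qquad c:=g_{s''}/g_{s'},\qquad w:=ac.$$

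Formula (2.5) gives $r_u$, $r_v$ and $r_T$. Insert these in (2.1) with the two time steps in the opposite order, first $v$ and then $u$. The result is

$$\int_E w(z)\,\frac{p_v(x,z)p_u(z,y)}{p_T(x,y)}\,m(dz)=a(x)c(y)\quad\text{for a.e. }(x,y).\tag{3.3}$$

Choose $n\ge2$ with $\int p_{nT}(x,x)\,m(dx)<\infty$. Reading indices modulo $n$, let $\Pi$ be the probability measure on $E^{2n}$ whose density is proportional to

$$\prod_{j=1}^n p_v(x_j,z_j)\,p_u(z_j,x_{j+1}).$$

Under $\Pi$ the vectors $(x_j)$ and $(z_j)$ have the same law, with density proportional to $\prod_j p_T(x_j,x_{j+1})$. So $W:=\prod_jw(x_j)$ and $W':=\prod_jw(z_j)$ have the same law.

Given $(x_j)$, the $z_j$ are independent, and (3.3) yields

$$\Pi\big(W'\mid x_1,\dots,x_n\big)=\prod_j a(x_j)c(x_{j+1})=W\quad\text{a.s.}$$

Apply the conditional Jensen inequality to the bounded, strictly concave function $\phi(t):=t/(1+t)$. Since $\phi(W)$ and $\phi(W')$ have the same mean, equality holds, and so $W'=W$ a.s.

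As $\Pi$ is equivalent to $m^{\otimes 2n}$, the function $w$ is a.e. constant. By (3.3), so are $a$ and $c$. ∎

**(3.4) Lemma.** *Let $X$ be symmetric. Suppose that $S$ is infinite, or that $Y$ is symmetric and $S$ has at least three points. Then the functions $g_s$, $s\in S$, are all proportional.*

*Proof.* Put $\sigma_t(x,y):=r_t(x,y)/r_t(y,x)$. For $s<s'$ in $S$, (2.5) gives

$$\sigma_{s'-s}(x,y)=f(y)/f(x)\quad\text{a.e.},\qquad\text{where } f:=g_sg_{s'}.\tag{3.5}$$

We claim that $\sigma_t$ does not depend on $t$, up to null sets. If $Y$ is symmetric, this holds because $\sigma_t(x,y)=\rho(y)/\rho(x)$.

Suppose instead that $S$ is infinite. With $u:=s'-s$, formula (3.5) says that $f(x)r_u(x,y)=f(y)r_u(y,x)$ a.e. By (2.1), the symmetry of $p$, and induction, the same identity holds with $ku$ in place of $u$. Thus $\sigma_{ku}=\sigma_u$ a.e. for all $k\ge1$.

Since $S$ is infinite and bounded, it has differences $u_n\to0$. Given $t>0$, choose integers $k_n$ with $k_nu_n\to t$. By Lemma (2.2), $\sigma_t$ is the limit in measure of $\sigma_{k_nu_n}=\sigma_{u_n}$. This sequence does not depend on $t$, so the claim is proved.

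It now follows from (3.5) that the products $g_sg_{s'}$, for distinct $s,s'\in S$, are all proportional. Given such $s$ and $s'$, choose a third point $s''\in S$. Then $g_sg_{s''}\propto g_{s'}g_{s''}$, and so $g_s\propto g_{s'}$. ∎

*Proof of* (1.7). In case (a), Lemma (3.1) shows that $D$ has arbitrarily small elements. In case (b), Lemmas (3.2) and (3.4) show that $D$ contains all positive differences of points of $S$, and these too can be arbitrarily small. Lemmas (2.7) and (2.10) complete the proof. ∎

## 4. Proof of (1.8)

Again it suffices to show that $D$ has arbitrarily small elements.

*Proof of* (1.8)(a) *and* (b). We first show that, under backward uniqueness, $t\in D_\psi$ and $t+\epsilon\in D_\psi$ imply $\epsilon\in D_\psi$ (for $\epsilon>0$). Define

$$\mu_x(dz):=\frac{\psi(x)}{\psi(z)}\,r_\epsilon(x,z)\,P_\epsilon(x,dz).$$

By (2.1), for a.e. $x$,

$$\kappa_t\,\mu_xP_t=\kappa_{t+\epsilon}\,P_{t+\epsilon}(x,\cdot)=\kappa_{t+\epsilon}\,P_\epsilon(x,\cdot)P_t.$$

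Since $P_t1=1$, the measure $\mu_x$ is finite. Backward uniqueness then gives $\kappa_t\mu_x=\kappa_{t+\epsilon}P_\epsilon(x,\cdot)$, which means that $\epsilon\in D_\psi$.

Thus $D_\psi$ is closed under sums and positive differences, so it is the positive part of a subgroup of $\mathbf R$. In case (a), by Lemma (3.1), some $D_\psi$ contains two incommensurable numbers. In case (b), $S$ has at least three points, and by Lemma (3.2) some $D_\psi$ contains all positive differences of points of $S$. In both cases the subgroup is not cyclic, so it is dense. ∎

*Proof of* (1.8)(c). By Lemma (3.1) or Lemma (3.4), some $D_\psi$ contains a number $u$. Computing $r_u(x,y)/r_u(y,x)$ in two ways gives $\psi^2\propto\rho$. We may therefore take $\psi=\rho^{1/2}$.

Multiplication by $\psi$ is then a unitary map from $L^2(m^Y)$ onto $L^2(m)$. Consequently the operators $\tilde Q_tf:=\psi\,Q_t(f/\psi)$ form a semigroup of self-adjoint contractions of $L^2(m)$, as do the operators $P_t$. All of them are non-negative definite, because each is the square of a self-adjoint operator.

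The statement $t\in D_\psi$ is equivalent to $\tilde Q_t=\kappa_tP_t$ for some constant $\kappa_t>0$. By uniqueness of non-negative square roots, this implies $\tilde Q_{t/2}=\kappa_t^{1/2}P_{t/2}$. Hence $2^{-n}u\in D_\psi$ for every $n$. ∎

## 5. Proof of (1.16)

Suppose that (1.1) holds for all $x$ and $t$. Then the density of $Q_s(x,dy)Q_t(y,dz)$ with respect to $P_s(x,dy)P_t(y,dz)$ does not involve $y$. So any kernel $K$ that serves for $X$ also serves for $Y$, and the bridges are identical.

For the converse we use Doob's theorem on measurable densities [DM82; V.58]. It states that if two finite measures on a countably generated space depend measurably on a parameter, then the absolutely continuous part of one with respect to the other has a jointly measurable density.

Thus $Q_t(x,dy)=r_t(x,y)P_t(x,dy)$, with $r$ jointly measurable and taking values in $]0,\infty[$. Identity of the bridges gives, for all $x,s,t$,

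$$r_{s+t}(x,z)=r_s(x,y)\,r_t(y,z),\qquad P_s(x,dy)P_t(y,dz)\text{-a.e.}\tag{5.1}$$

For a space-time point $\xi=(x,a)\in E\times\mathbf R$ and $T>a$, write

$$P^\xi_T:=P_{T-a}(x,\cdot),\qquad r^\xi_T:=r_{T-a}(x,\cdot).$$

Hypothesis (1.15) with $x=y$ shows that $P_t1>0$ everywhere, for every $t$. So a non-zero common minorant of two measures remains non-zero under $P_t$. Hence, for any $\xi$ and $\eta$, the measure $P^\xi_T\wedge P^\eta_T$ is non-zero for *all* large $T$.

*Step 1. For each pair $\xi,\eta$ there is a unique constant $c(\xi,\eta)\in\,]0,\infty[$ such that*

$$r^\xi_T=c(\xi,\eta)\,r^\eta_T,\qquad P^\xi_T\wedge P^\eta_T\text{-a.e.},$$

*for every $T$ exceeding both time coordinates.*

Put $\Theta_T:=r^\xi_T/r^\eta_T$ and $\nu_T:=P^\xi_T\wedge P^\eta_T$. Call $(z,T)$ *typical* if, for every integer $n>T$, the function $\Theta_n$ equals $\Theta_T(z)$ a.e. with respect to $P^{(z,T)}_n$. By (5.1), $(z,T)$ is typical for $\nu_T$-a.e. $z$.

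Let $(z,T)$ and $(z',T')$ be typical. For large $n$, the measures $P_n^{(z,T)}$ and $P_n^{(z',T')}$ are not mutually singular. Therefore $\Theta_T(z)=\Theta_{T'}(z')$. This common value is $c(\xi,\eta)$.

*Step 2. For all $\xi,\eta,\zeta$, we have $c(\xi,\eta)\,c(\eta,\zeta)=c(\xi,\zeta)$.*

By Step 1, it is enough to find a non-zero common minorant of $P^\xi_n$, $P^\eta_n$ and $P^\zeta_n$ for some $n$. Fix $T$, exceeding all three time coordinates, with $\nu_T\ne0$. For integers $n>T$, the measure $\nu_TP_{n-T}$ minorizes both $P^\xi_n$ and $P^\eta_n$.

Suppose it were singular to $P^\zeta_n$ for every such $n$. Then, for $\nu_T$-a.e. $z$, the measure $P^{(z,T)}_n$ would be singular to $P^\zeta_n$ for every such $n$. This contradicts confluence.

*Step 3. There are $\lambda$ and a measurable $\psi$ such that $c((x,a),(y,b))=e^{-\lambda(b-a)}\psi(y)/\psi(x)$.*

Fix $\xi_0$ and put $H(\eta):=c(\xi_0,\eta)$. With $\xi=\xi_0$ in Step 1, we have $H(\eta)=\nu_n(\Theta_n)/\nu_n(E)$ for all large $n$. By Doob's theorem $\nu_n$ depends measurably on $\eta$, so $H$ is measurable. By Step 2, $c(\xi,\eta)=H(\eta)/H(\xi)$.

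The definition of $c$ is unaffected by a common shift of the two time coordinates. Hence $H(y,b+t)/H(y,b)$ depends only on $t$. It is a measurable multiplicative function of $t$, so it equals $e^{-\lambda t}$ for some $\lambda$. Take $\psi:=H(\cdot,0)$.

*Step 4.* Fix $x$ and $t>0$. By (5.1), for $P_t(x,\cdot)$-a.e. $y$ and all integers $n>t$,

$$r_n^{(x,0)}=r_t(x,y)\,r_n^{(y,t)},\qquad P_n^{(y,t)}\text{-a.e.}$$

For large $n$ the measure $P_n^{(x,0)}\wedge P_n^{(y,t)}$ is non-zero. So Steps 1 and 3 give

$$r_t(x,y)=c\big((x,0),(y,t)\big)=e^{-\lambda t}\psi(y)/\psi(x).$$

This is (1.1). ∎
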